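\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}

\title{Rigidity with nine locations, and the Heawood number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that nine generic points in $3$-space suffice as vertex locations for an infinitesimally rigid realization of any triangulated $2$-sphere. The previous bound, due to Adiprasito and Nevo, was $76$. For all but finitely many closed surfaces we determine the number of locations needed: it is the Heawood number of the surface. In particular, no finite set of locations serves all surfaces. Nor does a finite set in $\R^d$ serve all simplicial $(d-1)$-spheres when $d\ge 4$.
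\end{abstract}
\maketitle

\section{Introduction}
The graph of a triangulated surface is generically rigid in $\R^3$, by theorems of Gluck~\cite{Gluck} for the sphere and of Fogelsanger~\cite{Fog} in general. Adiprasito and Nevo~\cite{AN} found that on a fixed surface, infinitesimal rigidity can be achieved with a bounded number of locations, however many vertices there are. They asked how many locations are needed. We answer this for all but finitely many surfaces, and narrow the range for the others.

Let $G=(V,E)$ be a graph and let $p:V\to\R^d$ have affinely spanning image. The framework $p(G)$ is \emph{infinitesimally rigid} if every $m:V\to\R^d$ satisfying
\begin{equation}\label{eq:real}
\langle m(v)-m(u),p(v)-p(u)\rangle=0
\end{equation}
for all edges $uv$ satisfies it for all pairs $u,v$.

\begin{definition}[\cite{AN}]
For a family $F$ of graphs, $c_d(F)$ is the least size of a set $A\subseteq\R^d$ such that each $G\in F$ has an infinitesimally rigid framework with all vertices in $A$.
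\end{definition}

Write $F(M)$ for the family of graphs of simplicial triangulations of $M$. It is shown in~\cite{AN} that $6\le c_3(F(S^2))\le 76$.

\begin{theorem}[Nine locations]\label{thm:sphere}
$c_3(F(S^2))\le 9$, and any nine points with algebraically independent coordinates can serve as the locations. The same holds for the projective plane.
\end{theorem}

Surfaces are compact, connected and without boundary. The \emph{Euler genus} $g$ of a surface $M$ is $2$ minus its Euler characteristic, and its \emph{Heawood number} is
\[H(M)=\left\lfloor\frac{7+\sqrt{24g+1}}{2}\right\rfloor .\]
The upper bound on $c_3(F(M))$ in~\cite{AN} is at least the size of the largest irreducible triangulation of $M$. Whether there is a bound independent of $M$ is asked in~\cite[Prob.~6.2]{AN}, and the exact value is asked for in~\cite[Prob.~6.5]{AN}.

\begin{theorem}[Map color theorem for locations]\label{thm:exact}
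There is $g_0$ such that $c_3(F(M))=H(M)$ for every surface $M$, orientable or not, of Euler genus at least $g_0$.
\end{theorem}

We do not compute $g_0$. The following bounds cover the remaining surfaces.

\begin{theorem}\label{thm:all}
Let $M$ have Euler genus $g\ge1$. Then $c_3(F(M))\le 6+\sqrt{12g+1}$. If $M$ is not the Klein bottle, then $c_3(F(M))\ge H(M)$.
\end{theorem}

The lower bound comes from a simple construction, which also answers~\cite[Prob.~6.1]{AN}:

\begin{theorem}\label{thm:high}
For $d\ge4$, $c_d(F(S^{d-1}))$ is infinite, even if only boundaries of simplicial $d$-polytopes are considered.
\end{theorem}

As in~\cite[Prop.~4.5]{AN}, we place one vertex at a time and count the locations that would destroy rigidity. That count is cubic in the degree of the vertex in~\cite{AN}, and linear here. We contract no edges. Instead, the vertices not yet placed are kept generic, and an identity in characteristic $2$ restricts how the surface can bend at them. This identity is a variant, allowing repeated locations, of the anisotropy discovered by Papadakis and Petrotou~\cite{PP} and extended to cycles by Adiprasito, Papadakis and Petrotou~\cite{APP}. We prove it directly.

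Let us mention the related work in the plane. Fekete and Jord\'an~\cite{FJ} showed that no finite set serves all Laman graphs. Kir\'aly~\cite{Kir} proved that $26$ locations suffice for planar Laman graphs and that $c_2(F(M))=O(\sqrt g)$. The bound $26$ was extended to further triangulated surfaces in~\cite{NT,Clinch}. We know of no earlier improvement on~\cite{AN} in $3$-space.

\textbf{Outline}: Section~\ref{sec:prelim} restates the problem in terms of colorings. The lower bounds are proved in Section~\ref{sec:lower}, and the algebraic tools in Section~\ref{sec:two}. Theorem~\ref{thm:sphere} and the upper bound of Theorem~\ref{thm:all} follow in Section~\ref{sec:sphere}, and Theorem~\ref{thm:exact} in Section~\ref{sec:large}. Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs on surfaces}
Let $M$ have Euler genus $g$. By Euler's formula, a simple graph on $n\ge3$ vertices drawn in $M$ without crossings has at most $3(n+g-2)$ edges. We use both halves of the map color theorem~\cite{Ringel}. If $g\ge1$, every such graph has chromatic number at most $H(M)$ (Heawood). The complete graph on $H(M)$ vertices embeds in $M$, unless $M$ is the Klein bottle (Ringel--Youngs).

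Outside Section~\ref{sec:lower}, $G=(V,E)$ is the graph of a fixed triangulation of $M$, and a \emph{triangle} is a $2$-face of it. The set $N(v)$ of neighbors of $v$ is cyclically ordered by the link of $v$.

\subsection{Rigid colorings}
Fix a countably infinite set of indeterminates, called \emph{colors}, and let $\K$ be the field of rational functions in them over $\mathbb F_2$. A \emph{coloring} $t$ assigns a color $t_v$ to each vertex $v$, with $t_u\neq t_v$ for $uv\in E$. A vertex is \emph{single} if no other vertex has its color.

Let $P$ be the space of polynomials in $\K[x]$ of degree at most $2$. A \emph{motion} of $t$ is a family $f\in P^V$ such that
\begin{equation}\label{eq:motion}
f_u(t_v)=f_v(t_u)
\end{equation}
for all $uv\in E$. Let $\mathcal B$ be the space of symmetric polynomials in $\K[x,y]$ of degree at most $2$ in each variable. Each $B\in\mathcal B$ gives a \emph{trivial} motion $f_v=B(t_v,x)$. If $B(a,x)=0$ for three colors $a$ then $B=0$, so the trivial motions form a space of dimension $6$. Let $6+\mu(t)$ be the dimension of the space of all motions, and call $t$ \emph{rigid} if $\mu(t)=0$.

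The equations~\eqref{eq:motion} describe frameworks on the moment curve, as observed by Crespo Ruiz and Santos~\cite{CS}.

\begin{lemma}\label{lem:transfer}
Suppose $G$ has a rigid coloring with at most $c$ colors, and $A\subseteq\R^3$ consists of $c$ points with algebraically independent coordinates. Then $p(G)$ is infinitesimally rigid for some $p:V\to A$.
\end{lemma}
\begin{proof}
The matrix of the system $f_u(t_v)-f_v(t_u)=0$ has integer polynomial entries, and some minor of order $3|V|-6$ is nonzero modulo $2$. This minor is therefore nonzero when the colors are replaced by algebraically independent reals. Put $p(v)=(t_v,t_v^2,t_v^3)$, and identify $m(v)\in\R^3$ with the real polynomial
\[f_v=\langle m(v),(1,\ x+t_v,\ x^2+xt_v+t_v^2)\rangle .\]
The left side of~\eqref{eq:real} becomes $(t_v-t_u)(f_v(t_u)-f_u(t_v))$. So the system~\eqref{eq:real} has rank $3|V|-6$, which for $|V|\ge4$ is equivalent to infinitesimal rigidity. A minor witnessing this rank is a nonzero integer polynomial in the coordinates of the locations. It stays nonzero when these are replaced by distinct points of $A$.
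\end{proof}

\subsection{Hinges}
We use the classical description of a motion by rotations about the edges; see~\cite{CW}. For $e=uv$ put $\pi_e(x)=(x+t_u)(x+t_v)$. Given a motion $f$ and a triangle $T$, Lagrange interpolation gives a unique $B_T\in\mathcal B$ with $B_T(t_v,x)=f_v$ for $v\in T$; its symmetry follows from~\eqref{eq:motion}. If $T,T'$ share the edge $e$, then
\begin{equation}\label{eq:hinge}
B_T+B_{T'}=\phi_e\,\pi_e(x)\pi_e(y)
\end{equation}
for some $\phi_e\in\K$. Conversely, any family $(B_T)$ in $\mathcal B$ satisfying~\eqref{eq:hinge} comes from a motion, because vertex links are connected. Call $e$ \emph{flat} if $\phi_e=0$. The motion is trivial iff all edges are flat.

Summing~\eqref{eq:hinge} around $v$ and dividing by $(x+t_v)(y+t_v)$ gives
\begin{equation}\label{eq:balance}
\sum_{u\in N(v)}\phi_{vu}t_u^j=0\qquad(j=0,1,2).
\end{equation}
Let $h_v$ be the coefficient of $x^2$ in $f_v$, and let $Q_T\in P$ be the coefficient of $y^2$ in $B_T$. Then
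\begin{equation}\label{eq:Q}
Q_T(t_v)=h_v\ \text{ for }v\in T,\qquad Q_T+Q_{T'}=\phi_e\pi_e .
\end{equation}

\section{Stacking over complete graphs}\label{sec:lower}
Following the idea of~\cite[Sec.~4]{FJ}, we force distinct locations by adding vertices of degree $d$. If $w$ has degree $d$ in an infinitesimally rigid framework in $\R^d$, then its neighbors occupy distinct locations. Otherwise some nonzero vector is orthogonal to all edges at $w$. Take it as $m(w)$, and let $m=0$ elsewhere. Then~\eqref{eq:real} holds on all edges, but not on all pairs, since the framework spans $\R^d$.

Now take a triangulated $(d-1)$-manifold whose graph contains $K_n$, and stack it: subdivide every facet by a new vertex. The ends of each edge of $K_n$ then have a common neighbor of degree $d$, so at least $n$ locations are needed.

For $d\ge4$ and any $n>d$, the cyclic $d$-polytope on $n$ vertices has a complete graph, and stacking preserves polytopality. This proves Theorem~\ref{thm:high}.

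For the lower bound in Theorem~\ref{thm:all}, embed $K_{H(M)}$ in $M$ and extend it to a triangulation, as follows. Attach a thin triangle with a new apex to each side of each edge, and join consecutive apexes across each corner. The apexes now form disjoint cycles, bounding the part of $M$ not yet covered. Triangulate that part using further new vertices. Stacking gives $c_3(F(M))\ge H(M)$. \qed

\section{Motions in characteristic two}\label{sec:two}

\subsection{A vanishing lemma}
We need the lemma for decompositions of $M$ into polygons, with digons and parallel edges allowed. The \emph{type} of an edge is the set of colors of its two ends.

\begin{lemma}\label{lem:vanish}
Let $M$ be decomposed into polygons, and color the vertices so that the ends of each edge have different colors. Assign $h_v\in\K$ to each vertex $v$ and $Q_R\in P$ to each polygon $R$, with $Q_R(t_v)=h_v$ for $v\in R$. For the edge $e$ between $R$ and $R'$, define $\phi_e$ by $Q_R+Q_{R'}=\phi_e\pi_e$. Suppose that
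\begin{equation}\label{eq:hyp}
h_v\sum_{e=vu}\phi_e(t_u+t_v)^2=0\quad\text{for every vertex }v .
\end{equation}
Then the sum of $\phi_e$ over the edges of any given type is zero.
\end{lemma}
\begin{proof}
Write $Q_R=\alpha_Rx^2+\beta_Rx+\gamma_R$, and put $s_e=t_u+t_v$ for $e=uv$. For an edge $uv$ of $R$, omitting the subscripts $R$ and $e$, we have
\begin{align*}
h_uh_v&=(\alpha t_ut_v+\gamma)^2+\beta^2t_ut_v+\alpha\beta\, t_ut_vs+\gamma(h_u+h_v),\\
\alpha s^2(h_u+h_v)&=\alpha^2s^4+\alpha\beta s^3 .
\end{align*}
Add these, using $s^3+t_ut_vs=t_u^3+t_v^3$:
\begin{multline*}
h_uh_v+\alpha s^2(h_u+h_v)+\beta^2t_ut_v\\
=(\alpha t_ut_v+\gamma+\alpha s^2)^2+\alpha\beta(t_u^3+t_v^3)+\gamma(h_u+h_v).
\end{multline*}
Now sum over all polygons and all their edges. The last two terms on the right cancel around each polygon, so the right side sums to a square.

On the left, each $h_uh_v$ appears twice. Since $\alpha_R+\alpha_{R'}=\phi_e$, the second term sums to $\sum_{e=uv}\phi_es_e^2(h_u+h_v)$, which is zero by~\eqref{eq:hyp}. Since $\beta_R+\beta_{R'}=\phi_es_e$, we conclude that
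\[\sum_{e=uv}(\phi_es_e)^2\,t_ut_v\quad\text{is a square in }\K .\]
The squarefree monomials in the colors, including $1$, are linearly independent over the subfield of squares. Hence for colors $a\ne b$ the coefficient of $ab$ vanishes. This coefficient is $(a+b)^2(\sum\phi_e)^2$, summed over the edges of type $\{a,b\}$.
\end{proof}

By~\eqref{eq:balance} and~\eqref{eq:Q}, the lemma applies to every motion.

\begin{corollary}\label{cor:flat}
In every motion, the $\phi_e$ of any given type sum to zero. In particular, if $w$ is single and $u$ is the only neighbor of $w$ of color $t_u$, then $wu$ is flat. A coloring in which all vertices are single is rigid.
\end{corollary}

The last assertion recovers the theorems of Gluck and Fogelsanger for surfaces. We also obtain a way to remove motions at the price of new colors.

\begin{lemma}\label{lem:repair}
If $\mu(t)>0$, then $\mu$ can be decreased by giving two vertices two previously unused colors.
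\end{lemma}
\begin{proof}
Choose an edge $e$ that is not flat in some motion, and obtain $t'$ by giving its ends two unused colors. By~\eqref{eq:Q} and Lagrange interpolation,
\[\phi_e=\sum_{T\supset e}\ \sum_{v\in T}h_v\prod_{u\in T\setminus v}(t_u+t_v)^{-1}.\]
Append the linear equation $\phi_e=0$ to the system~\eqref{eq:motion}. For $t$ this raises the rank. For $t'$ it does not, by Corollary~\ref{cor:flat}. The enlarged system for $t$ is a specialization of the one for $t'$, with no denominator vanishing, so its rank is no larger. Thus $\mu(t')<\mu(t)$.
\end{proof}

\subsection{Recoloring one vertex}\label{sub:recolor}
Let $t$ be rigid and let $v$ be single, of color $\tau$. Let $\K_0\subset\K$ be generated by the colors other than $\tau$. For a color $a\neq\tau$ not occurring on $N(v)$, let $t^a$ be obtained by recoloring $v$ with $a$. Call $a$ \emph{bad} if $t^a$ is not rigid. For each bad $a$ fix a nontrivial motion $f^a$ of $t^a$ defined over $\K_0$, with associated $B^a_T,\phi^a_e,Q^a_T,h^a_u$.

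The first step resembles the independence of eigenvectors with distinct eigenvalues.

\begin{lemma}\label{lem:pencil}
The vectors $\big(\phi^a_{vu}\cdot(x+a)\big)_{u\in N(v)}$, for $a$ bad, are linearly independent over $\K$. In particular, each is nonzero.
\end{lemma}
\begin{proof}
It suffices to consider a relation with coefficients $\lambda_a\in\K_0$. It says that $\sum_a\lambda_a\phi^a_{vu}=\sum_a\lambda_aa\phi^a_{vu}=0$ for all $u\in N(v)$. Put
\[B_T=\sum_a\frac{\lambda_aB^a_T}{\tau+a},\qquad \phi_e=\sum_a\frac{\lambda_a\phi^a_e}{\tau+a}.\]
These satisfy~\eqref{eq:hinge} for the coloring $t$. This is clear if $v\notin e$. For $e=vu$ it follows from the relation and the identity
\[(x+a)(y+a)=(x+\tau)(y+\tau)+(\tau+a)(x+y+\tau+a).\]
As $t$ is rigid, $\phi_e=0$ for all $e$. The fractions $1/(\tau+a)$ are independent over $\K_0$, so $\lambda_a\phi^a_e=0$ for all $a$ and $e$. Since $f^a$ is nontrivial, $\lambda_a=0$.
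\end{proof}

\begin{proposition}\label{prop:key}
Let $u_1,\dots,u_k$, $k\ge3$, be some of the neighbors of $v$, in cyclic order, with $t_{u_i}\ne t_{u_{i+1}}$ for all $i$ modulo $k$. Let $m$ be the number of distinct pairs $\{t_{u_i},t_{u_{i+1}}\}$. Let $\A$ be a set of bad colors such that $\phi^a_{vu}=0$ whenever $a\in\A$ and $u\notin\{u_1,\dots,u_k\}$. Then
\[|\A|\le 2k-3-m .\]
\end{proposition}
\begin{proof}
Put $\pi_i=(x+t_{u_i})(x+t_{u_{i+1}})$ and
\[W=\{(Q_1,\dots,Q_k)\in P^k:\ Q_{i-1}(t_{u_i})=Q_i(t_{u_i})\text{ for all }i\}.\]
Let $C_i\in W$ have $\pi_i$ in position $i$ and zeros elsewhere. The $C_i$ span the kernel of the evaluation map $Q\mapsto(Q_i(t_{u_i}))_i$ from $W$ to $\K^k$, so $\dim W\le2k$.

For $a\in\A$, all triangles $T$ at $v$ between $vu_i$ and $vu_{i+1}$ have the same polynomial $Q^a_T$; call it $Q^a_i$. This defines $Q^a\in W$. Choose a set $I$ of $m$ indices representing the distinct pairs $\{t_{u_i},t_{u_{i+1}}\}$. It suffices to show that the $Q^a$, $a\in\A$, and the $C_i$, $i\in I$, are independent modulo the $3$-dimensional space of constant tuples. So suppose that
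\begin{equation}\label{eq:relation}
Z+\sum_a\lambda_aQ^a_i=\psi_i\pi_i\qquad(i=1,\dots,k),
\end{equation}
where $Z\in P$, $\lambda_a,\psi_i\in\K$, and $\psi_i=0$ for $i\notin I$.

Delete $v$ and draw $k$ new edges $u_iu_{i+1}$ inside its star. They cut the star into a central $k$-gon and $k$ outer polygons, some of which may be digons. Assign the polynomial $0$ to the central polygon, $\psi_i\pi_i$ to the $i$-th outer polygon, and $Z+\sum_a\lambda_aQ^a_T$ to each triangle $T$ not containing $v$. By~\eqref{eq:relation}, these are compatible with the vertex values $h_u=Z(t_u)+\sum_a\lambda_ah^a_u$, and $h_{u_i}=0$ for all $i$. The resulting $\phi_e$ equals $\psi_i$ on the $i$-th new edge and $\sum_a\lambda_a\phi^a_e$ on an old edge.

Condition~\eqref{eq:hyp} holds at $u_i$ because $h_{u_i}=0$. At any other vertex it follows from~\eqref{eq:balance} for the motions $f^a$, since a deleted edge at that vertex is flat in all of them. So Lemma~\ref{lem:vanish} applies.

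Fix $i\in I$ and consider the type $\{t_{u_i},t_{u_{i+1}}\}$. No edge at $v$ has this type in $t^a$, as $a$ does not occur on $N(v)$. By Corollary~\ref{cor:flat} for each $f^a$, the old edges of this type contribute zero in total. The new ones contribute $\psi_i$. Hence $\psi_i=0$.

Adding two consecutive equations~\eqref{eq:relation} now gives
\[\sum_a\lambda_a\phi^a_{vu_i}(x+a)(x+t_{u_i})=0\qquad\text{for every }i.\]
By Lemma~\ref{lem:pencil}, all $\lambda_a$ vanish.
\end{proof}

\section{Spheres, and a bound for every surface}\label{sec:sphere}
We induct on subsets of $V$, carrying along one condition in addition to rigidity.

For $S\subseteq V$, let $G_S$ be the simple graph on $S$ in which two vertices are adjacent if they are adjacent in $G$, or are cyclically consecutive in $N(w)\cap S$ for some $w\notin S$. A coloring is \emph{$S$-admissible} if it is proper on $G_S$ and all vertices outside $S$ are single. Fix an integer $c\ge3$. Call $S$ \emph{good} if some rigid $S$-admissible coloring uses at most $c$ colors on $S$, and \emph{critical} if it is not good but all its proper subsets are.

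If there is no critical set then $V$ is good, and Lemma~\ref{lem:transfer} applies. So let $S$ be critical, and put $n=|S|$. By Corollary~\ref{cor:flat}, $n>c$.

A vertex outside $S$ is \emph{large} if it has at least four neighbors in $S$, and \emph{small} otherwise. Let $L$ be the set of large vertices. The neighbors in $S$ of a small vertex are pairwise adjacent in $G_S$. So Corollary~\ref{cor:flat} gives:
\begin{quote}
(F) In a motion of an $S$-admissible coloring, an edge is flat if it has a small end, or has both ends outside $S$.
\end{quote}
For $v\in S$, let $d(v)$ be its degree in $G_S$, and let $q(v)$ be the number of its large neighbors. The next count is of the kind used for the two-coloring number of planar graphs; compare~\cite{KMSYZ}.

\begin{lemma}\label{lem:euler}
The graph $G_S$, together with the edges of $G$ between $S$ and $L$, can be drawn in $M$ without crossings. Moreover,
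\[\sum_{v\in S}\big(2d(v)+q(v)\big)\le12(n+g-2).\]
\end{lemma}
\begin{proof}
Keep the edges of $G$ that meet $S$. For each edge $uu'$ of $G_S$ not in $G$, choose a vertex $w$ responsible for it. Draw $uu'$ close to the path $uwu'$, on a side where $w$ has no other edge to $S$. Then erase the small vertices. The result is a simple graph on $S\cup L$ with no crossings, so
\[|E(G_S)|+\sum_{w\in L}\big(|N(w)\cap S|-3\big)\le3(n+g-2).\]
Multiply by $4$, and use $4(j-3)\ge j$ for $j\ge4$.
\end{proof}

\begin{proposition}\label{prop:weight}
If $c$ is odd, then $2d(v)+q(v)\ge c+3$ for every $v\in S$.
\end{proposition}
\begin{proof}
Write $d=d(v)$ and $q=q(v)$. Let $t$ be a coloring showing that $S\setminus v$ is good. Since $G_S-v\subseteq G_{S\setminus v}$ and $v$ is single, $t$ is also $S$-admissible. As $S$ is not good, $t$ uses exactly $c$ colors on $S\setminus v$. Let $\A$ consist of those among them that occur on no $G_S$-neighbor of $v$.

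For $a\in\A$, the coloring $t^a$ is $S$-admissible and uses $c$ colors on $S$. Hence $a$ is bad. By (F), $\phi^a_{vw}=0$ for every small neighbor $w$ of $v$.

Let $u_1,\dots,u_k$ be the remaining neighbors of $v$, in cyclic order. Thus $k=d_0+q$, where $d_0=|N(v)\cap S|\le d$. Two distinct consecutive ones have different colors: either one of them is single, or both lie in $S$ and they are adjacent in $G_{S\setminus v}$.

If $k\le2$, then~\eqref{eq:balance} makes all edges at $v$ flat in each $f^a$. So $\A=\emptyset$ by Lemma~\ref{lem:pencil}. Then $d\ge c$, which suffices.

Let $k\ge3$. Consider the graph whose vertices are the $r$ colors on $u_1,\dots,u_k$ and whose edges are the $m$ pairs $\{t_{u_i},t_{u_{i+1}}\}$. It is connected, so $r-m\le1$. The $G_S$-neighbors of $v$ carry at most $(r-q)+(d-d_0)$ colors. Proposition~\ref{prop:key} therefore gives
\[c\le(r-q)+(d-d_0)+(2k-3-m)\le 2d+q-3+(r-m).\]
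If $q=0$ then $2d\ge c+2$, and we are done since $c$ is odd.

Otherwise some $u_i$ is large. Then $u_{i-1}$ and $u_{i+1}$ have different colors, again because one of them is single or they are adjacent in $G_{S\setminus v}$. As $u_i$ is single, its color lies on a cycle of the graph of colors. So $r\le m$, and we are done.
\end{proof}

Combining the last two results, a critical set for an odd $c\ge9$ satisfies
\begin{equation}\label{eq:final}
(c+1)(c-9)\le n(c-9)\le12(g-2).
\end{equation}
For $c=9$ and $g\le1$ this is impossible, which proves Theorem~\ref{thm:sphere}.

For any $g\ge1$, let $c$ be the least odd integer greater than $4+\sqrt{12g+1}$. Then $9\le c\le6+\sqrt{12g+1}$, and $(c+1)(c-9)=(c-4)^2-25>12(g-2)$. This contradicts~\eqref{eq:final} and completes the proof of Theorem~\ref{thm:all}. \qed

\section{Surfaces of large genus}\label{sec:large}
We keep the notation of Section~\ref{sec:sphere}, with $c$ of either parity. To reach the Heawood number we color a critical set $S$ all at once. We show that $G_S$ has large minimum degree, which leaves room for few motions. If there are colors to spare, Lemma~\ref{lem:repair} removes these motions. If not, $S$ carries an almost complete graph, and there are none to remove.

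\subsection{Degrees in a critical set}
For a given coloring, call a pair $uv$ \emph{braced} if every motion satisfies~\eqref{eq:motion} on it.

\begin{lemma}\label{lem:braced}
For an $S$-admissible coloring, every edge of $G_S$ is braced. If $w\in L$ and $u,z,u'$ are consecutive in $N(w)\cap S$, then every motion satisfies
\begin{equation}\label{eq:ear}
f_u(t_{u'})+f_{u'}(t_u)=\phi_{wz}\,\pi_{wz}(t_u)\,\pi_{wz}(t_{u'}).
\end{equation}
\end{lemma}
\begin{proof}
By (F), $B_T$ is constant on the triangles at $w\notin S$ that lie between two consecutive edges from $w$ to $S$. This gives the first claim. For the second, apply~\eqref{eq:hinge} to $wz$ and evaluate at $(t_u,t_{u'})$.
\end{proof}

\begin{lemma}\label{lem:degree}
$d(v)\ge c/7$ for every $v\in S$.
\end{lemma}
\begin{proof}
Take $t$ and $\A$ as in the first two paragraphs of the proof of Proposition~\ref{prop:weight}, which do not use parity. Then $c\le d(v)+|\A|$. Subtracting trivial motions, we may assume $f^a_v=0$ for all $a\in\A$.

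For a $G_S$-neighbor $u$ of $v$, Lemma~\ref{lem:braced} gives $f^a_u(a)=0$. So $f^a_u=(a+t_u)(x+a)\ell^a_u$ with $\deg\ell^a_u\le1$. If $w$ is a large neighbor of $v$, and $u,v,u'$ are consecutive in $N(w)\cap S$, then~\eqref{eq:ear} for $t^a$ reads
\[\phi^a_{vw}=\frac{\ell^a_u(t_{u'})+\ell^a_{u'}(t_u)}{(t_u+t_w)(t_{u'}+t_w)} .\]
This is a linear function, independent of $a$, of the $2d(v)$ coefficients of the polynomials $\ell^a_u$. The edges from $v$ to small vertices are flat, and at most $d(v)$ edges at $v$ remain. Hence the vectors $(\phi^a_{vu})_{u\in N(v)}$, $a\in\A$, lie in one space of dimension at most $3d(v)$. Lemma~\ref{lem:pencil} gives $|\A|\le6d(v)$.
\end{proof}

\subsection{An auxiliary graph}
Let $G[S]$ be the subgraph induced on $S$. A connected component of $M\setminus G[S]$ is \emph{plain} if it contains no large vertex. We extend the drawing of $G_S$ from Lemma~\ref{lem:euler} to a simple graph $\Gamma$ on $S$, without crossings, in two steps.
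\begin{enumerate}
\item[(i)] For each $w\in L$ choose $z(w)\in N(w)\cap S$ with $q(z(w))$ smallest. Let $u,z(w),u'$ be consecutive in $N(w)\cap S$. Add the edge $uu'$ along the path $uwu'$, unless $u$ and $u'$ are already adjacent.
\item[(ii)] Suppose two edges $zu,zu'$ of the current graph are consecutive around $z$, the angle between them lies in a plain component, and $u,u'$ are not adjacent. Add $uu'$ in that component, close to the path $uzu'$. Repeat as long as possible.
\end{enumerate}
For an $S$-admissible coloring, the edge added for $w$ in (i) is braced whenever $z(w)$ is single, by~\eqref{eq:ear} and Corollary~\ref{cor:flat}. The edges added in (ii) are always braced. Indeed, each edge of $G$ inside a plain component has a small end, so $B_T$ is constant on that component by (F).

\begin{lemma}\label{lem:pinned}
Let $t$ be $S$-admissible and proper on $\Gamma$, with at least three colors on $S$. Then a motion that vanishes on $S$ is zero.
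\end{lemma}
\begin{proof}
By (i), each $w\in L$ has three neighbors in $S$ of different colors. So $f_w$ has three roots, and $f_w=0$. If the motion is trivial, it is zero because $S$ carries three colors. Otherwise $B_T$ takes at least two values. Let $B\neq0$ be one of them, and let $R$ be the union of the triangles with $B_T=B$. Each vertex $u$ of $R$ in $S\cup L$ has $B(t_u,x)=0$, so these vertices carry at most two colors.

Let $\partial R$ consist of the edges lying in exactly one triangle of $R$. It is nonempty and has even degrees, so it is a union of cycles. Its edges are not flat, so its vertices lie in $S\cup L$ by (F). Each of its cycles therefore alternates between the two colors and uses both at least twice. Large vertices are single, so $R$ contains none. It follows that $\partial R\subseteq G[S]$, and that $R$ is the closure of a union of plain components.

Take an edge $zu$ of $\partial R$, and let $zu'$ be the next edge of $\Gamma$ around $z$, on the side of $R$. As $z$ has degree at least two in $\partial R$, we have $u'\ne u$, and $zu'$ lies in $R$. By (ii), the vertices $z,u,u'$ are pairwise adjacent in $\Gamma$. They have three different colors, a contradiction.
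\end{proof}

The next bound uses a familiar random ordering argument; see~\cite{ABW} for target set selection and~\cite{Vil} for rigidity.

\begin{lemma}\label{lem:random}
Let $t$ be as in Lemma~\ref{lem:pinned}. For $v\in S$, let $\delta_v$ be the number of colors on the vertices joined to $v$ by braced edges of $\Gamma$. Then
\[6+\mu(t)\le\sum_{v\in S}\frac{6}{\delta_v+1}.\]
\end{lemma}
\begin{proof}
For each $v$ select $\delta_v$ such neighbors, of different colors. Order $S$ uniformly at random, and let $j_v$ be the number of selected neighbors preceding $v$. If a motion vanishes on all vertices before $v$, then $f_v$ has $j_v$ prescribed roots. By Lemma~\ref{lem:pinned}, the space of motions thus has dimension at most $\sum_v\max(3-j_v,0)$. Since $j_v$ is uniform on $\{0,\dots,\delta_v\}$, the term of $v$ has expectation at most $(3+2+1)/(\delta_v+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
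By Theorem~\ref{thm:all}, only the upper bound remains. Let $c=H(M)$ be sufficiently large, and suppose that $S$ is critical. All implied constants below are absolute. Since $6g<c^2$, Euler's formula gives
\begin{equation}\label{eq:degrees}
\sum_{v\in S}(\deg_\Gamma v-6)\le6(g-2)<c^2 .
\end{equation}
By Lemma~\ref{lem:degree} each term is at least $c/8$, so $n\le8c$. Let $\chi$ be the chromatic number of $\Gamma$. By Heawood's theorem, $\chi\le c$. We extend proper colorings of $\Gamma$ to $V$ by making all other vertices single; they are then $S$-admissible.

\textbf{Case $\chi\le c-c^{2/3}$.} Take a proper $\chi$-coloring of $\Gamma$, and split its color classes into parts of size at most $\lceil\sqrt c\,\rceil$. This needs at most $n/\sqrt c=O(\sqrt c)$ more colors. By Lemmas~\ref{lem:braced} and~\ref{lem:degree}, $\delta_v\ge c/(7\lceil\sqrt c\,\rceil)$ for all $v$. So $\mu=O(\sqrt c)$ by Lemma~\ref{lem:random}.

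Applying Lemma~\ref{lem:repair} repeatedly, we reach a rigid $S$-admissible coloring with $\chi+O(\sqrt c)\le c$ colors on $S$. Thus $S$ is good, a contradiction.

\textbf{Case $\chi>c-c^{2/3}$.} The graph $\Gamma$ has at least $\chi$ vertices of degree at least $\chi-1$. By~\eqref{eq:degrees}, $\chi(\chi-7)+(n-\chi)c/8<c^2$. Hence
\[n=c+O(c^{2/3}),\qquad |E(\Gamma)|\ge\binom\chi2=\binom n2-O(c^{5/3}).\]
As $\chi\le c<n$, there is a proper coloring $t$ of $\Gamma$ with exactly $c$ colors. We show that it is rigid.

At most $2(n-c)=O(c^{2/3})$ vertices are not single. An edge of $\Gamma$ that is not braced was added in (i), for some $w$ with $z(w)$ not single. A given vertex $z$ equals $z(w)$ for at most $q(z)$ vertices $w$. So there are $O(c^{11/6})$ such edges with $q(z(w))\le c^{7/6}$. For the others, both ends have $q>c^{7/6}$, by the choice of $z(w)$. Lemma~\ref{lem:euler} gives $\sum_vq(v)=O(c^2)$, so only $O(c^{5/6})$ vertices have $q>c^{7/6}$, and they span $O(c^{5/3})$ edges.

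Let $m_v$ be the number of vertices of $S\setminus v$ not joined to $v$ by a braced edge of $\Gamma$. We have shown that $\sum_vm_v=O(c^{11/6})$. Since all $c$ colors occur on $S$, we have $\delta_v+1\ge c-m_v$, and also $\delta_v\ge d(v)-(n-c)\ge c/8$. By Lemma~\ref{lem:random},
\[6+\mu(t)\le\sum_{v\in S}\Big(\frac6c+\frac{48\,m_v}{c^2}\Big)=6+O(c^{-1/6})<7 .\]
So $\mu(t)=0$ and $S$ is good, again a contradiction. \qed

\section{Concluding remarks}\label{sec:conclude}
We have not determined the value for the sphere. The octahedron needs six locations~\cite{AN}, so $6\le c_3(F(S^2))\le9$.

\begin{problem}
Is $c_3(F(S^2))=6$?
\end{problem}

An infinitesimally rigid framework of a triangulated $2$-sphere has linearly independent edge constraints. It therefore has no edge of length zero and no cycle confined to two locations, so the locations form an acyclic coloring. Thus Theorem~\ref{thm:sphere} contains Gr\"unbaum's theorem that planar graphs are acyclically $9$-colorable~\cite{Gru}. A positive answer would come within one color of Borodin's optimal bound of five~\cite{Bor}.

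Our proof of Theorem~\ref{thm:exact} yields only a very large $g_0$.

\begin{problem}
For which of the finitely many remaining surfaces is $c_3(F(M))=H(M)$?
\end{problem}

For the projective plane our results place the value between $6$ and $9$, and for the torus between $7$ and $11$.

\begin{thebibliography}{99}
\bibitem{ABW} E.~Ackerman, O.~Ben-Zwi and G.~Wolfovitz, \emph{Combinatorial model and bounds for target set selection}, Theoret. Comput. Sci. \textbf{411} (2010).
\bibitem{AN} K.~Adiprasito and E.~Nevo, \emph{Rigidity with few locations}, Israel J. Math. \textbf{240} (2020), 711--723; arXiv:1806.03322.
\bibitem{APP} K.~Adiprasito, S.~A. Papadakis and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.
\bibitem{Bor} O.~V. Borodin, \emph{On acyclic colorings of planar graphs}, Discrete Math. \textbf{25} (1979), 211--236.
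\bibitem{Clinch} K.~Clinch, S.~Dewar, N.~Fuladi, M.~Gorsky, T.~Huynh, E.~Kastis, A.~Nakamoto, A.~Nixon and B.~Servatius, \emph{Triangulated spheres with holes in triangulated surfaces}, arXiv:2410.04450.
\bibitem{CW} H.~Crapo and W.~Whiteley, \emph{Statics of frameworks and motions of panel structures, a projective geometric introduction}, Structural Topology \textbf{6} (1982), 43--82.
\bibitem{CS} L.~Crespo Ruiz and F.~Santos, \emph{Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic}, arXiv:2106.08923.
\bibitem{FJ} Z.~Fekete and T.~Jord\'an, \emph{Rigid realizations of graphs on small grids}, Comput. Geom. \textbf{32} (2005), 216--222.
\bibitem{Fog} A.~Fogelsanger, \emph{The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.
\bibitem{Gluck} H.~Gluck, \emph{Almost all simply connected closed surfaces are rigid}, Geometric Topology, Lecture Notes in Math. 438, Springer, 1975, 225--239.
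\bibitem{Gru} B.~Gr\"unbaum, \emph{Acyclic colorings of planar graphs}, Israel J. Math. \textbf{14} (1973), 390--408.
\bibitem{KMSYZ} H.~Kierstead, B.~Mohar, S.~\v{S}pacapan, D.~Yang and X.~Zhu, \emph{The two-coloring number and degenerate colorings of planar graphs}, SIAM J. Discrete Math. \textbf{23} (2009).
\bibitem{Kir} Cs.~Kir\'aly, \emph{Rigid realizations of graphs with few locations in the plane}, European J. Combin. \textbf{94} (2021).
\bibitem{NT} E.~Nevo and S.~Tarabykin, \emph{Vertex spanning planar Laman graphs in triangulated surfaces}, arXiv:2205.00558.
\bibitem{PP} S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.
\bibitem{Ringel} G.~Ringel, \emph{Map Color Theorem}, Springer, 1974.
\bibitem{Vil} S.~Vill\'anyi, \emph{Every $d(d+1)$-connected graph is globally rigid in $\R^d$}, J. Combin. Theory Ser. B (2025).
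\end{thebibliography}
\end{document}
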